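\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[equation]{}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\GG}{{\mathscr G}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\NN}{{\mathscr N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\Hr}{{\rm H}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\Gr}{{\rm G}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
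\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The cube and non-abelian Galois structure]
{The theorem of the cube and non-abelian Galois structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pappas showed that, for an unramified $G$-cover of a projective curve over the
integers, the class in $\Cl(\Z[G])$ of the cohomology of an equivariant coherent
sheaf is killed by an explicit integer $2^a3^b$. We give a short proof, which
shows that the class is always killed by $2$. It combines a Koszul complex over
$\Z[G\times G\times G]$ with the group logarithm and Herbrand's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $\pi:X\to Y$ be an unramified $G$-cover,
that is, a $G$-torsor, with $Y$ projective and flat over $\Z$ of relative
dimension $d$. If $\F$ is a $G$-equivariant coherent $\OO_X$-module, then by
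Chinburg \cite{Ch} one can represent ${\rm R}\Gamma(X,\F)$ by a bounded complex
$P^\bullet$ of finitely generated projective $\Z[G]$-modules. The class
\[
\ov\chi(X,\F)=\sum\nolimits_i(-1)^i[P^i]\ \in\
\Cl(\Z[G])=\Kr_0(\Z[G])/\langle\Z[G]\rangle
\]
is well defined and is additive in $\F$. It vanishes exactly when the $P^i$ can
be chosen free, in which case the cohomology of $\F$ is said to have a normal
integral basis.

For $d=0$ the class is killed by $2$, as a consequence of Taylor's proof of
Fr\"ohlich's conjecture \cite{Ta81}. For $d=1$ and groups with abelian Sylow
subgroups, Pappas obtained the same bound from the theorem of the cube
\cite{Pa98}. The cubic method was developed further in \cite{Pa08} and
\cite{CPT09}, but it rests on line bundles over ${\rm Spec}(\Z[G])$ and so needs
commutativity. For non-abelian groups there is an adelic Riemann--Roch theorem,
under additional hypotheses \cite{CPT15}, and there is the following result,
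which Pappas proved by means of Adams operations.

Let $G_p$ denote a Sylow $p$-subgroup of $G$. Put $a=0$ if $G_2$ has order at
most $4$, is cyclic of order $8$, or is dihedral. Put $a=1$ if $G_2$ is any
other abelian group, or is generalized quaternion or semi-dihedral. Otherwise
put $a=v_2(\#G)+1$. Put $b=0$ if $G_3$ is abelian and $b=v_3(\#G)-1$ if not.

\begin{thm}[Pappas \cite{Pa15}]\label{pappas}
If $d=1$, then $2^a3^b\cdot\ov\chi(X,\F)=0$. In particular $\ov\chi(X,\F)=0$
when $\#G$ is prime to $6$.
\end{thm}

We give a shorter proof, which treats all primes together and yields more.

\begin{thm}\label{main}
If $d=1$, then $2\cdot\ov\chi(X,\F)=0$. If moreover $G_2$ has no irreducible
symplectic representation, then $\ov\chi(X,\F)=0$.
\end{thm}

This contains Theorem \ref{pappas}: when $a=0$ the group $G_2$ is abelian or
dihedral, so its irreducible representations are one-dimensional or orthogonal.

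Here is the plan. One reduces to the case that $G$ is a $p$-group and the
cohomology is a single projective module $M$. Three sections of a twist of
$\pi_*\OO_X$, one of which is a normal basis at each point of $Y$, give a Koszul
resolution of $\Ind_G^{G\times G\times G}M$. Its terms are induced from products
of at most two of the factors, so they are invisible to a character
$\alpha\otimes\beta\otimes\gamma$ with $\alpha,\beta,\gamma$ of degree $0$. The
resolution therefore trivializes the Fr\"ohlich representative of $M$ on the
products $\alpha\beta\gamma$. To pass from products to all characters at the
prime $p$, we take logarithms. The group logarithm turns the condition ``to be a
determinant'' into the integrality of one coefficient for each conjugacy class,
and the characteristic function of a conjugacy class is its own cube. What
remains is an unramified Kummer extension of a cyclotomic field, and this is
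trivial by Herbrand's theorem.

Several of these ideas have earlier sources. For line bundles, the construction
of the cube from Koszul complexes is due to Ducrot \cite{Du}, following Deligne
\cite{De}. The passage from the cube to unramified extensions of cyclotomic
fields, and the appeal to Herbrand's theorem, are Pappas's \cite{Pa98,Pa08}, as
is the reduction to Sylow subgroups; for the use of nilpotence in $\Kr_0(Y)$
see also \cite{Pa00}. The last step at $p$ follows the pattern of Taylor's
argument for $d=0$. What we add is the cube over $\Z[G\times G\times G]$ for
non-abelian $G$ (Proposition \ref{cube}) and its combination with the logarithm
(Lemma \ref{loglemma}).

Beyond standard material, we quote only the Fr\"ohlich description of the class
group, the basic theorem on the group logarithm, and classical facts on
cyclotomic class groups. The first two also underlie \cite{Ta81}, which is an
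input to \cite{Pa15}. We need no Adams operations on projective modules,
K\"unneth formula, equivariant localization, \v Cebotarev argument, cyclotomic
units or computation of kernel groups. Nor do we assume the case $d=0$ or the
abelian case. The ramified covers also studied in \cite{Pa15} are not considered
here.

\section{Class groups and Euler characteristics}

\subsection{Determinants}

\begin{para}\label{det}
Groups act on modules on the left and on schemes on the right. Fix an embedding
$\ov\Q\subset\ov\Q_\ell$ for each prime $\ell$. Let $R_G$ be the ring of virtual
$\ov\Q$-valued characters of $G$, with unit $1_G$, and let $I_G$ be the ideal of
those of degree $0$. If $k$ is $\Q$ or a finite extension of $\Q_\ell$, with
absolute Galois group $\Omega_k$, set
\[
Z_k(G)=\Hom_{\Omega_k}(R_G,\ov k^{\,*}).
\]
The homomorphism $\Det:\Kr_1(k[G])\to Z_k(G)$ is given by
$\Det(A)(\chi)=\det\rho(A)$, where $\rho$ has character $\chi$. Extension of
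scalars along a group homomorphism $f$ corresponds to precomposing $\Det(A)$
with $\chi\mapsto\chi\circ f$. Restriction of scalars to a subgroup $H$
corresponds to precomposing it with $\Ind_H^G$.

For the ring of integers $W$ of an $\ell$-adic field, $\Det(W[G])$ denotes the
image of $\Kr_1(W[G])$. Its elements are unit-valued. If $\ell\nmid\#G$, every
unit-valued element of $Z_{\Q_\ell}(G)$ lies in $\Det(\Z_\ell[G])$.
\end{para}

\begin{para}\label{frohlich}
A finitely generated projective $\Z[G]$-module $M$ is locally free \cite{Sw}.
Choose a $\Q[G]$-basis $\bb$ of $M_\Q$ and, for each $\ell$, a
$\Z_\ell[G]$-basis $\bb_\ell=A_\ell\bb$ of $M\otimes\Z_\ell$, and put
$h_\ell=\Det(A_\ell)$. After rescaling one vector of each basis we may assume
$h_\ell(1_G)=1$ for all $\ell$. We then call $(h_\ell)$ a
\emph{representative} of $M$.

Set $e(G)=2$ if $G$ has an irreducible symplectic representation and $e(G)=1$
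otherwise. Fr\"ohlich's description of the class group (\cite[Ch.~I]{Fr},
\cite[Ch.~1]{Ta84}) gives the following criterion:

\smallskip
\emph{If $n\geq1$ and there is $t\in Z_\Q(G)$ with
$h_\ell^n/t\in\Det(\Z_\ell[G])$ for all $\ell$, then $e(G)\,n\,[M]=0$ in
$\Cl(\Z[G])$.}
\smallskip

\noindent The factor $e(G)$ makes $t^{e(G)}$ totally positive on the irreducible
symplectic characters, so that it comes from $\Kr_1(\Q[G])$.
\end{para}

\begin{para}\label{torsion}
A bounded exact chain complex $C$ of finitely generated free modules with given
bases, over a group ring $\Lambda$, has a torsion $\tau(C)\in\Kr_1(\Lambda)$,
defined up to the class of $-1$ \cite[\S\S3--4]{Mi}. It commutes with extension
of scalars and is multiplicative in short exact sequences with compatible bases.
We normalize it so that replacing the basis $\bb$ of $C_j$ by $A\bb$ multiplies
$\tau(C)$ by $[A]^{(-1)^j}$.
\end{para}

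\subsection{Equivariant sheaves}

\begin{para}
From now on $\pi:X\to Y$ is as in the introduction and $d=1$, so that
$\dim Y=2$. All sheaves are coherent. Put $\E=\pi_*\OO_X$. By descent, every
$G$-equivariant sheaf on $X$ has the form $\F=\pi^*\GG$, and then
$\pi_*\F=\E\otimes\GG$. Thus the Grothendieck group $\Gr_0(G,X)$ of such sheaves
is $\Gr_0(Y)$.

Fix an ample line bundle $\OO(1)$ on $Y$ and use its pull-backs on schemes finite
over $Y$. We say that an assertion holds for \emph{sufficiently positive} $\F$
if, for each $\F$, it holds for $\F(m)$ when $m\gg0$.
\end{para}

\begin{lemma}\label{proj}
Let $\F$ be sufficiently positive and $M=\Hr^0(X,\F)$. Then $M_\Q$ is free over
$\Q[G]$. If $\F$ is $\Z$-flat, then $M$ is projective and $\ov\chi(X,\F)=[M]$.
\end{lemma}

\begin{proof}
The higher cohomology vanishes, so $M$ has finite projective dimension. If $\F$
is $\Z$-flat, then $M$ is also $\Z$-free, hence projective \cite[IX, \S5]{Se},
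and $M_\Q$ is free. In general, dividing $\F$ by its $\Z$-torsion does not
change $M_\Q$.
\end{proof}

\begin{lemma}\label{nil}
If $\mathscr V$ is a $G$-equivariant vector bundle of rank $r$ on $X$, then
$([\mathscr V]-r)^3$ annihilates $\Gr_0(G,X)$.
\end{lemma}

\begin{proof}
Descend to $Y$ and filter $\Gr_0(Y)$ by dimension of support. For an integral
closed subscheme $T$, the sheaves $\mathscr V|_T$ and $\OO_T^r$ have the same
generic rank. So $[\mathscr V]-r$ lowers the filtration, which has three steps.
\end{proof}

\begin{cor}\label{nilcor}
a) A homomorphism from $\Gr_0(G,X)$ to an abelian group is zero if it kills all
sufficiently positive $\Z$-flat sheaves.

b) For each subgroup $H$ we have
$[G:H]^3\cdot\Gr_0(G,X)\subset[\Z[G/H]]\cdot\Gr_0(G,X)$.
\end{cor}

\begin{proof}
Every sheaf on $Y$ is a quotient of a vector bundle, and the kernel is $\Z$-flat.
So the $\Z$-flat sheaves generate. By the lemma for $\OO(1)$, the class $[\F]$
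is an integral combination of $[\F(m)]$, $[\F(m+1)]$ and $[\F(m+2)]$, for any
$m$. This gives (a). For (b), take $\mathscr V=\Z[G/H]\otimes\OO_X$ and expand
the cube.
\end{proof}

\section{The theorem of the cube}

\subsection{A Koszul complex}

\begin{para}\label{bracket}
For $S\subset\{1,2,3\}$ let $G^S\subset G^3$ be the product of the factors
indexed by $S$, and let $\Delta:G\to G^3$ be the diagonal. Set
$T_k(G)=\Hom_{\Omega_k}(I_G^{\otimes3},\ov k^{\,*})$. For $h\in Z_k(G)$ and
$y\in\Kr_1(k[G^3])$, define $\delta h$ and $\langle y\rangle$ in $T_k(G)$ by
\[
\delta h(\alpha,\beta,\gamma)=h(\alpha\beta\gamma),\qquad
\langle y\rangle(\alpha,\beta,\gamma)=\Det(y)(\alpha\otimes\beta\otimes\gamma).
\]
The character $\alpha\otimes\beta\otimes\gamma$ restricts to $\alpha\beta\gamma$
on the diagonal, and to $0$ on $G^S$ if $S$ is a proper subset. Hence
\begin{equation}\label{degenerate}
\langle\Delta(A)\rangle=\delta\Det(A),\qquad
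\langle y\rangle=1\ \text{ if $y$ comes from $\Kr_1(k[G^S])$, $S$ proper.}
\end{equation}
In particular $\langle-1\rangle=1$, so the sign in \ref{torsion} will not matter.
\end{para}

\begin{lemma}\label{sections}
There are $\OO_Y[G]$-linear maps $s_i:\OO_Y(-r_i)[G]\to\E$, $i=1,2,3$, such that
at every point of $Y$ one of them is an isomorphism, and at every point of
$Y_\Q$ one of $s_1,s_2$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set of closed points of $Y$. By the normal basis theorem
for Galois algebras, $\E\otimes k(y)$ is free of rank one over $k(y)[G]$ for
$y\in\Sigma$. For $r\gg0$ we can lift generators simultaneously to a section of
$\E(r)$. The resulting map $s:\OO_Y(-r)[G]\to\E$ is an isomorphism outside a
closed set $D(s)$ that misses $\Sigma$.

Choose $s_1,s_2,s_3$ in turn, with $\Sigma$ meeting every irreducible component
of $Y$, of $D(s_1)$, and of $D(s_1)\cap D(s_2)$ respectively. Each choice lowers
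the dimension. Hence $D(s_1)\cap D(s_2)$ is a finite set of closed points, so it
misses $Y_\Q$, and the triple intersection is empty.
\end{proof}

\begin{para}\label{complex}
Fix such maps and view $s_i$ as a chain complex $\KK_i$ in degrees $1$ and $0$.
For $\F=\pi^*\GG$, take global sections termwise to form
\[
C(\F)=\Hr^0(Y,\KK_1\otimes\KK_2\otimes\KK_3\otimes\GG),
\]
with the $i$-th factor of $G^3$ acting on $\KK_i$. As a graded module, $C(\F)$
is the sum over all $S$ of the modules $\Ind_{G^S}^{G^3}P_S$, placed in degree
$3-\#S$, where
\[
P_S=\Hr^0\bigl(Y,\E^{\otimes S}\otimes\GG(-\textstyle\sum_{i\notin S}r_i)\bigr).
\]
Since $\pi$ is a torsor, $X\times_YX\times_YX$ is the disjoint union of the
translates of the diagonal by the elements of $G^{\{1,2\}}$, and the stabilizer
of the diagonal in $G^3$ is $\Delta(G)$. Therefore
\begin{equation}\label{top}
C(\F)_0=\Ind_{\Delta(G)}^{G^3}M,\qquad M=\Hr^0(X,\F),
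\end{equation}
where $M$ is embedded as the sections supported on the diagonal.

Let $\F$ be sufficiently positive. Locally on $Y$ one of the $\KK_i$ is
contractible, so $C(\F)$ is exact by Serre's vanishing theorem. Lemma \ref{proj},
for the $G^S$-torsor with structure sheaf $\E^{\otimes S}$, shows that
$(P_S)_\Q$ is free over $\Q[G^S]$, and that $P_S$ is projective if $\F$ is
$\Z$-flat.

Given a $\Q[G]$-basis $\bb$ of $M_\Q$, choose a basis of $(P_S)_\Q$ for each
proper $S$, give $C(\F)_\Q$ the induced bases, and set
\[
c(\F,\bb)=\langle\tau(C(\F)_\Q)\rangle\in T_\Q(G).
\]
By \eqref{degenerate}, this does not depend on the bases of the $(P_S)_\Q$, and
\begin{equation}\label{change}
c(\F,A\bb)=c(\F,\bb)\cdot\delta\Det(A).
\end{equation}
\end{para}

\begin{lemma}\label{props}
The following hold after a sufficiently large twist of all the sheaves involved.

a) If $\F$ is $\Z$-flat and $(h_\ell)$ is a representative of $M$ formed with
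$\bb$, then $c(\F,\bb)\cdot\delta h_\ell=\langle y_\ell\rangle$ for some
$y_\ell\in\Kr_1(\Z_\ell[G^3])$.

b) If $0\to\F'\to\F\to\F''\to0$ is exact and $\bb$ consists of $\bb'$ and a lift
of $\bb''$, then $c(\F,\bb)=c(\F',\bb')\,c(\F'',\bb'')$.

c) If $\F=\bigoplus_{g\in G}g\NN$ for an $\OO_X$-submodule $\NN$, and $\bb$ is a
$\Q$-basis of $\Hr^0(X,\NN)_\Q$, then $c(\F,\bb)=1$.
\end{lemma}

\begin{proof}
(a) Let $y_\ell$ be the torsion of $C(\F)\otimes\Z_\ell$ for the bases induced
from $\bb_\ell$ and from $\Z_\ell[G^S]$-bases of the $P_S\otimes\Z_\ell$. Compare
with the rational bases over $\Q_\ell$, using \eqref{degenerate}.

(b) The modules $P_S$ form short exact sequences. Choose their bases compatibly
and use the multiplicativity of $\tau$.

(c) Write $G^2=G^{\{1,2\}}$. For a sheaf $\mathscr M$ on $Y$, consider the complex
of $\Q[G^2]$-modules
$B(\mathscr M)=\Hr^0(Y,\KK_1\otimes\KK_2\otimes\mathscr M)_\Q$. It is exact for
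sufficiently positive $\mathscr M$, by the last condition in Lemma
\ref{sections}. As $\E\otimes\GG=\bigoplus_g g\,\pi_*\NN$, the two terms of
$\KK_3$ give an exact sequence of complexes
\[
0\to\Ind_{G^2}^{G^3}B(\pi_*\NN)\to C(\F)_\Q\to
\Ind_{G^2}^{G^3}B(\GG(-r_3))[1]\to0 .
\]
We claim that all our bases can be taken to be induced from $\Q[G^2]$-bases of
the two complexes $B$. For $3\notin S$ this is automatic. For $S=S'\cup\{3\}$
proper, $(P_S)_\Q$ is induced from the $\Q[G^{S'}]$-module of sections of a twist
of $\E^{\otimes S'}\otimes\pi_*\NN$, which is free by Lemma \ref{proj}, and we
choose the basis there. In degree $0$, the decomposition that gave \eqref{top}
shows that $B(\pi_*\NN)_0$ is the direct sum of the $G^2$-translates of
$\Hr^0(X,\NN)_\Q$, so $\bb$ is a $\Q[G^2]$-basis of it. This proves the claim.
Thus $\tau(C(\F)_\Q)$ comes from $\Kr_1(\Q[G^2])$, and \eqref{degenerate}
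applies.
\end{proof}

\subsection{The cubic relation}

Set $N=(\#G)^3$ and $K=\Q(\mu_N)$. The next statement is all that we will use
from geometry.

\begin{prop}\label{cube}
Let $\F$ be $\Z$-flat and sufficiently positive, and let $(h_\ell)$ be a
representative of $M=\Hr^0(X,\F)$. There is $z\in Z_\Q(G)$, with $z(1_G)=1$,
such that:
\begin{enumerate}
\item[(i)] for every $\ell$, we have $\delta(h_\ell^N/z)=\langle y_\ell\rangle^N$
with $y_\ell\in\Kr_1(\Z_\ell[G^3])$;
\item[(ii)] for every subgroup $H$ and all $\alpha,\beta,\gamma\in I_H$, we have
$z(\Ind_H^G(\alpha\beta\gamma))\in K^{*N}$.
\end{enumerate}
\end{prop}

\begin{proof}
For each subgroup $H$, the $H$-torsor $X\to X/H$ satisfies our hypotheses. Fix
maps $s_i$ for it, and a set $\Theta_H$ of representatives of $H\backslash G$.
For any sufficiently positive $\F$, a $\Q[G]$-basis $\bb$ of $M_\Q$ gives the
$\Q[H]$-basis $\Theta_H\bb$, and so an invariant $c_H(\F,\bb)\in T_\Q(H)$.

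Put $\delta_Hh=\delta(h\circ\Ind_H^G)$. By \eqref{change} and \ref{det},
replacing $\bb$ by $A\bb$ multiplies $c_H$ by $\delta_H\Det(A)$. Hence the class
$\bar c(\F)$ of the family $(c_H(\F,\bb))_H$ in the cokernel $Q$ of
\[
(\delta_H)_H:\ Z_\Q(G)\longrightarrow\prod\nolimits_H T_\Q(H)
\]
is independent of $\bb$.

By Lemma \ref{props}(b), $\F\mapsto(\bar c(\F(m)))_{m\gg0}$ defines a
homomorphism from $\Gr_0(G,X)$ to the group of sequences in $Q$ modulo eventually
trivial ones. It kills each sheaf $\Z[G]\otimes\F'$. Indeed, take for $\bb$ a
$\Q$-basis of the sections of $1\otimes\F'(m)$, and apply Lemma \ref{props}(c) to
each $H$ with $\NN=\bigoplus_{g\in\Theta_H}g\otimes\F'$. By Corollary
\ref{nilcor}(b) for the trivial subgroup, the homomorphism therefore kills
$N\cdot\Gr_0(G,X)$.

So, for sufficiently positive $\F$ and the basis $\bb$ used to form $(h_\ell)$,
there is $z\in Z_\Q(G)$ with
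\[
\delta_Hz=c_H(\F,\bb)^{-N}\quad\text{for all }H.
\]
This involves only the restriction of $z$ to $I_G$, and $R_G=\Z1_G\oplus I_G$, so
we may take $z(1_G)=1$. Now (i) follows from Lemma \ref{props}(a). Since
$\Omega_K$ acts trivially on $I_H$, the values of $c_H$ lie in $K$, which gives
(ii).
\end{proof}

\section{Class groups of $p$-groups}

In this section $G$ is a non-trivial $p$-group. We keep $N=(\#G)^3$ and
$K=\Q(\mu_N)$.

\subsection{The group logarithm}

\begin{para}
Let $P$ be a finite $p$-group and $F$ a finite unramified extension of $\Q_p$,
with ring of integers $W$ and Frobenius ${\rm Fr}$. Write $F\{P\}$ and $W\{P\}$
for the free modules on the conjugacy classes $[g]$ of $P$. Class functions
extend linearly to $F\{P\}$. For unit-valued $u\in Z_F(P)$ there is a unique
element $\log u\in F\{P\}$ with $\chi(\log u)=\log(u(\chi))$ for all
$\chi\in R_P$. It is zero exactly when the values of $u$ are roots of unity. Set
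\[
\Gamma(u)=(1-p^{-1}\Phi)\log u,\qquad
\Phi(\lambda[g])={\rm Fr}(\lambda)[g^p].
\]
The operator $\Phi$ has only finitely many distinct powers, so $1-p^{-1}\Phi$ is
injective.
\end{para}

\begin{thm}[Oliver, Taylor]\label{OT}
a) \cite[Theorems 6.2 and 6.6]{Ol} The group $\Gamma(\Det(W[P]))$ consists of the
elements $\sum\lambda_g[g]\in W\{P\}$ for which
$\prod((-1)^{p-1},g)^{\Tr_{F/\Q_p}(\lambda_g)}$ is trivial in
$\{\pm1\}\times P^{\rm ab}$.

b) \cite[Theorem 6]{Ta81} We have $\Det(W[P])\cap Z_{\Q_p}(P)=\Det(\Z_p[P])$.
\end{thm}

From now on $F$ is the unramified extension of degree $\#G$, and $q=p^{\#G}$ is
the order of its residue field.

\begin{lemma}\label{loglemma}
Let $u\in Z_{\Q_p}(G)$ be unit-valued, with $u(1_G)=1$ and
$\delta u=\langle y\rangle^N$ for some $y\in\Kr_1(\Z_p[G^3])$. Then there is
$w\in\Det(W[G])$ such that the values of $u/w^N$ are roots of unity.
\end{lemma}

\begin{proof}
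Put $v=\Det(y)$. Taking logarithms in the hypothesis gives
\[
(\alpha\beta\gamma)(\log u)=N\cdot(\alpha\otimes\beta\otimes\gamma)(\log v)
\]
for $\alpha,\beta,\gamma\in I_G$. By linearity, this holds for all
$\ov\Q_p$-valued class functions that vanish at $1$.

Let $f$ be the characteristic function of a conjugacy class $\kappa\neq\{1\}$,
and let $f'(g)=f(g^p)$. Both $f$ and $f'$ vanish at $1$ and are equal to their
own cubes. So the coefficient of $\kappa$ in $\Gamma(u)$ is
\[
f(\log u)-p^{-1}f'(\log u)
=N\cdot\bigl(f^{\otimes3}(\log v)-p^{-1}(f')^{\otimes3}(\log v)\bigr).
\]
This is $N$ times the coefficient of $\kappa\times\kappa\times\kappa$ in
$\Gamma(v)$, so it lies in $N\Z_p$ by Theorem \ref{OT}(a) for $\Z_p[G^3]$. The
sum of all the coefficients of $\Gamma(u)$ is $(1-p^{-1})\log(u(1_G))=0$. Hence
$\Gamma(u)\in N\Z_p\{G\}$.

The trace from $F$ maps $\Z_p$ into $\#G\cdot\Z_p$, so Theorem \ref{OT}(a) for
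$W[G]$ gives $w\in\Det(W[G])$ with $\Gamma(u)=N\Gamma(w)$. Therefore
$\log(u/w^N)=0$.
\end{proof}

\subsection{Cyclotomic fields}

For $j$ prime to $p$, let $\sigma_j\in\Gal(K/\Q)$ raise $\mu_N$ to the $j$-th
power.

\begin{lemma}\label{kummer}
Let $x\in K^*$ be such that $K(x^{1/N})/K$ is unramified at all finite primes.
Suppose that there is a function $f:\Z\to K^*/K^{*N}$ whose third differences
vanish, with $f(j)=\sigma_j(x)$ for $j$ prime to $p$. Then $x\in K^{*N}$.
\end{lemma}

\begin{proof}
Let $\A$ be the $p$-part of the class group of the totally imaginary field $K$.
Kummer theory and class field theory identify the classes in $K^*/K^{*N}$ that
give unramified extensions with $\Hom(\A,\mu_N)$, compatibly with $\Gal(K/\Q)$.

Let $K_0=\Q(\mu_p)$, or $\Q(\mu_4)$ if $p=2$. The cyclic $p$-extension $K/K_0$ is
ramified at just one prime, and totally so. Hence the coinvariants of $\A$ under
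$\Gal(K/K_0)$ are the $p$-part $\A_0$ of the class group of $K_0$
\cite[Proposition 13.22]{Wa}. If $p\leq3$, then $\A_0=0$, so $\A=0$ and we are
done.

Let $p\geq5$. Let $J$ be the set of $j$ mod $N$ with $j^{p-1}=1$, and denote by a
superscript $(i)$ the eigenspace on which $\sigma_j$ acts as $j^i$ for $j\in J$.
We have $\A_0^{(0)}=\A_0^{(1)}=0$ \cite[Proposition 6.16]{Wa}. By Herbrand's
theorem \cite[Theorem 6.17]{Wa}, $\A_0^{(-1)}\neq0$ would force $p$ to divide the
numerator of $B_2=1/6$. By Nakayama's lemma, the same three eigenspaces of $\A$
vanish. So
\[
\Hom(\A,\mu_N)^{(i)}=\Hom(\A^{(1-i)},\mu_N)=0\qquad\text{for }i=0,1,2 .
\]
On the other hand, since $N$ is odd we can write $f(j)=f_0+jf_1+j^2f_2$ in
additive notation. The $i$-th component of the class of $x$ is
$(p-1)^{-1}\sum_{j\in J}j^{-i}f(j)$, which is zero unless $i\equiv0,1,2$ modulo
$p-1$. Thus all its components vanish.
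\end{proof}

\subsection{Classes that satisfy the cubic relation}

\begin{prop}\label{pgroup}
Let $M$ be a finitely generated projective $\Z[G]$-module with representative
$(h_\ell)$. Suppose that $z\in Z_\Q(G)$ satisfies $z(1_G)=1$ and conditions (i)
and (ii) of Proposition \ref{cube}. Then $e(G)(q-1)[M]=0$ in $\Cl(\Z[G])$.
\end{prop}

\begin{proof}
Put $u_\ell=h_\ell^N/z$. By (i), $u_\ell$ takes unit values on the ideal $I_G^3$.
This has finite index in $I_G$, because $I_G\otimes\ov\Q$ is the algebra of class
functions vanishing at $1$, which equals its own cube. As $u_\ell(1_G)=1$, all
the values of $u_\ell$ are units.

Let $w$ be given by Lemma \ref{loglemma} for $u_p$, and set $t=h_p/w\in Z_F(G)$.
The values of $t$ lie in $L=F(\mu_N)$. Those of $t^N/z=u_p/w^N$ are roots of
unity in $L$, so they lie in $\mu_{(q-1)N}$. Replace $h_\ell$, $z$, $u_\ell$, $w$
and $t$ by their $(q-1)$-st powers. Condition (ii) persists, and now $t^N/z$ has
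values in $\mu_N$.

We claim that $t\in Z_\Q(G)$. Let $\chi$ be an irreducible character. As $G$ is a
$p$-group, $\chi=\Ind_H^G\phi$ for a linear character $\phi$ of a subgroup $H$.
We apply Lemma \ref{kummer} to
\[
x=t(\chi)^N=\zeta\cdot z(\chi)\in K^*,\qquad\zeta\in\mu_N .
\]
For $\ell\neq p$, each value of $z=h_\ell^N/u_\ell$ is a unit times an $N$-th
power in $\Q_\ell(\mu_N)$. Applied to the conjugates of $\chi$, this shows that
$N$ divides the valuation of $x$ at every prime of $K$ over $\ell$. So
$K(x^{1/N})/K$ is unramified outside $p$. It is also unramified at the unique
prime over $p$, since $x$ is an $N$-th power in the unramified extension $L$ of
$\Q_p(\mu_N)$. Next, put
\[
f(j)=\zeta^j\cdot z(\Ind_H^G\phi^j).
\]
Then $f(j)=\sigma_j(x)$ for $j$ prime to $p$. The third difference of $f$ at $j$
is $z(\Ind_H^G(\phi^j(\phi-1)^3))$, which lies in $K^{*N}$ by (ii). Lemma
\ref{kummer} gives $x\in K^{*N}$, and hence $t(\chi)\in K$. Since $t$ is
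$\Omega_F$-equivariant and $\Omega_F$ surjects onto $\Gal(K/\Q)$, the claim
follows.

Now $h_p/t=w$ lies in $\Det(W[G])\cap Z_{\Q_p}(G)$, which is $\Det(\Z_p[G])$ by
Theorem \ref{OT}(b). For $\ell\neq p$, the function $(h_\ell/t)^N=u_\ell z/t^N$
is unit-valued, so $h_\ell/t\in\Det(\Z_\ell[G])$. The criterion of
\ref{frohlich}, with $n=q-1$, completes the proof.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ again be any finite group. For a subgroup $H$, write $\ov\chi_H$ for the
Euler characteristic attached to the $H$-torsor $X\to X/H$. Then
\[
\ov\chi(X,\Z[G/H]\otimes\F)=\Ind_H^G\,\ov\chi_H(X,\F).
\]
So by Corollary \ref{nilcor}(b), if an integer $n$ kills all the values of
$\ov\chi_H$, then $n[G:H]^3$ kills all the values of $\ov\chi$. Taking $H=\{1\}$
and $n=1$ gives $(\#G)^3\cdot\ov\chi(X,\F)=0$.

Now let $p$ divide $\#G$ and take $H=G_p$. By Lemma \ref{proj} and Propositions
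\ref{cube} and \ref{pgroup}, the integer $n=e(H)(p^{\#H}-1)$ kills $\ov\chi_H$ on
sufficiently positive $\Z$-flat sheaves. By Corollary \ref{nilcor}(a), it kills
all the values of $\ov\chi_H$. Since $(p^{\#H}-1)[G:H]^3$ is prime to $p$, the
$p$-primary part of $\ov\chi(X,\F)$ is killed by $e(G_p)$. For odd $p$ this part
is therefore zero. We conclude that $e(G_2)\cdot\ov\chi(X,\F)=0$.
\end{proof}

\end{document}
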